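\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage[centering,text={15.5cm,23cm}]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\bP}{\mathbf P}
\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\sC}{\mathsf C}
\newcommand{\sP}{\mathsf P}
\newcommand{\sR}{\mathsf R}
\newcommand{\sU}{\mathsf U}
\newcommand{\sW}{\mathsf W}
\newcommand{\sY}{\mathsf Y}
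\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\vir}{\mathrm{vir}}

\begin{document}

\title[Complete intersections without nodal invariants]
{Gromov--Witten theory of complete intersections without nodal invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arg\"uz, Bousseau, Pandharipande and Zvonkine proved that the Gromov--Witten
invariants of a smooth complete intersection, in every genus and with any
insertions, can be computed from those of complete intersections of smaller
degree or dimension. We give a short proof, which also shows that the
Gromov--Witten classes are tautological. Primitive insertions are recovered by
restricting classes of higher genus to the boundary of the moduli space of
curves. Ambient insertions are handled by a form of the degeneration formula
that contains only absolute Gromov--Witten classes. The proof uses no nodal
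relative invariants, rubber calculus or logarithmic geometry.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

\subsection{Overview}
Let $Y$ be a smooth complex projective variety. For $\alpha_i\in H^*(Y)$ and
$k_i\geq0$, its \emph{Gromov--Witten classes} are
\[
\Big[\prod_{i=1}^n\tau_{k_i}(\alpha_i)\Big]_{g,\beta}
=\mathrm{st}_*\Big(\prod_{i=1}^n\psi_i^{k_i}\ev_i^*(\alpha_i)
\cap[\oM_{g,n}(Y,\beta)]^{\vir}\Big)\in H_*(\oM_{g,n}),
\]
where $\mathrm{st}$ stabilizes the domain. We take $\oM_{g,n}$ to be a point
when $2g-2+n\leq0$. The degrees of these classes are the \emph{Gromov--Witten
invariants} $\langle\prod_i\tau_{k_i}(\alpha_i)\rangle_{g,\beta}$.

We give a new proof of the main theorem of Arg\"uz, Bousseau, Pandharipande and
Zvonkine \cite[Theorem 5.3]{ABPZ}.

\begin{introthm}\label{A}
Let $X\subset\PP^{m+r}$ be a smooth complete intersection of dimension $m$ and
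degrees $(d_1,\dots,d_r)$, and let $d_r=a+b$ with $a,b\geq1$. Let
$X_1,X_2,D,Z\subset\PP^{m+r}$ be smooth complete intersections whose degrees
are $d_1,\dots,d_{r-1}$ followed, respectively, by
\[
(a),\qquad(b),\qquad(a,b),\qquad(d_r,a,b).
\]
Then all Gromov--Witten invariants of $X$ can be effectively reconstructed from
those of $X_1$, $X_2$, $D$ and $Z$.
\end{introthm}

Our argument takes place in the homology of $\oM_{g,n}$, so it also proves the
two consequences in \cite[\S5.3 and Theorem 5.4]{ABPZ}.

\begin{introthm}\label{B}
The Gromov--Witten classes of every smooth complete intersection in projective
space are tautological. There is an algorithm computing these classes and their
degrees.
\end{introthm}

\subsection{Primitive cohomology and the boundary}
Factoring the last equation of $X$ gives a degeneration to
$X_1\cup_D\widetilde X_2$, where $\widetilde X_2$ is the blow-up of $X_2$ along
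$Z$. The degeneration formula applies to powers of the hyperplane class, but
primitive classes usually do not extend over the family. In \cite{ABPZ},
monodromy is used to replace primitive insertions by insertions of the diagonal
$\Delta\in H^*(X\times X)$. These are interpreted as nodes of the domain. To
follow the nodes through the degeneration, the authors construct a nodal
relative theory with its own degeneration formula, splitting formula and rubber
calculus.

We keep the reduction to diagonals but impose the nodes last. Write
$\Omega_{g,n,\beta}(\alpha_1\otimes\dots\otimes\alpha_n)$ for a \emph{primary}
class, that is, a Gromov--Witten class with all $k_i=0$ and $2g-2+n>0$. For the
gluing map $\xi\colon\oM_{g,n+2}\to\oM_{g+1,n}$, the splitting axiom \cite{Be}
states that
\begin{equation}\label{loop}
\Omega_{g,n+2,\beta}(\alpha\otimes\Delta)=\xi^*\,\Omega_{g+1,n,\beta}(\alpha).
\end{equation}
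If $\alpha$ extends over the family, the class $\Omega_{g+1,n,\beta}(\alpha)$
is given by the ordinary degeneration formula. The pull-back $\xi^*$ is then a
calculation on the moduli space of curves, in which the target plays no part.

\subsection{Degeneration in terms of absolute classes}
This approach requires the degeneration to be computed for classes, and not only
for numbers. We do so with a closed formula. Let $W$ be a semistable family in
which $W_t$ degenerates to $Y_1\cup_DY_2$, and let
$\bP=\PP(N_{D/Y_1}\oplus\cO_D)$. In \S\ref{sec:deg} we arrange absolute
Gromov--Witten classes of $Y_1$, $\bP$ and $Y_2$ into a row $\sY_1$, a matrix
$\sP$ and a column $\sY_2$, indexed by partitions. Entries are multiplied by
gluing curves. Let $\sW$ collect the classes of $W_t$ with insertions from
$H^*(W)$.

\begin{introthm}\label{C}
The matrix $\sP$ is invertible, and $\sW=\sY_1\,\sP^{-1}\,\sY_2$.
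\end{introthm}

Relative classes occur in the proof, but they cancel. The only ones we evaluate
are genus zero invariants of $\PP^1$ relative to a point.

\subsection{Related work}
From \cite{ABPZ} we take the idea of trading primitive classes for diagonals,
the treatment of finite monodromy, and the final induction. The two
degenerations in \S\ref{sec:main} are due to Maulik and Pandharipande
\cite{MP}. So is the replacement of tangency conditions by descendants, whose
triangularity is the model for Proposition \ref{cap}; see also \cite{HLR}, and
\cite{FP2} for classes of $\PP^1$. Theorem \ref{C} is a closed form, for
classes, of the Mayer--Vietoris theorem \cite[Theorem 3]{MP}. Its shape is that
of the double point relation of \cite{LP}.

The closest work to Theorem \ref{C} that we know is in two recent preprints on
Virasoro constraints. OpenAI \cite{OA} reproduces the gluing along $D$ by two
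ruled caps carrying descendants, and Guo, Wu and You \cite{GWY} invert a matrix
of numerical cap invariants.

There are other treatments of vanishing cohomology. Oberdieck \cite{Ob}
degenerates diagonal insertions using configurations of points on expanded
targets, a splitting formula and rubber invariants. Maulik and Ranganathan
\cite{MR} use logarithmic Gromov--Witten theory to treat all simple normal
crossings degenerations. Their much more general theorem gives a second proof
that the classes of complete intersections are tautological.

The contribution here is the use of \eqref{loop} after degenerating, together
with Theorem \ref{C}. These replace the nodal theory of
\cite[\S\S1--3]{ABPZ}. They also replace the results quoted there on relative
invariants \cite[Theorems 1 and 2]{MP} and on blow-ups \cite{Fan}. Complete
reducibility replaces the second fundamental theorem of invariant theory and the
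eigenvalue calculations of \cite[\S4]{ABPZ}. We do not reprove the general
theorems of \cite{ABPZ} on nodal relative invariants, since Theorems \ref{A} and
\ref{B} no longer need them.

\section{Operations on Gromov--Witten classes}\label{sec:op}

This section fixes the meaning of reconstruction for classes and collects three
standard facts. Homology, cohomology and curve classes have rational
coefficients. This loses nothing for complete intersections, whose integral
$H_2$ is torsion free. Koszul signs and Poincar\'e duality on $\oM_{g,n}$ are
understood. The \emph{classical data} of the varieties involved are regarded as
known: cohomology rings, Chern classes, restriction maps, and the finite sets of
curve classes of bounded degree.

\subsection{Generation}
A \emph{strata class} is the push-forward of a monomial in $\psi$ and $\kappa$
classes under the gluing map of a stable graph. Strata classes span the
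tautological ring. Their products, and their push-forwards and pull-backs under
gluing and forgetful maps, are explicit linear combinations of (exterior
products of) strata classes \cite[Appendix A]{GP2}.

\begin{definition}\label{gen}
A class on $\oM_{g,n}$ is \emph{generated} by a collection of classes if it is
obtained from them and from strata classes by finitely many of the following
operations, according to a recipe computable from classical data:
\begin{itemize}
\item[(i)] rational linear combination, relabelling of markings, and
multiplication by a strata class or by the degree of a class already obtained;
\item[(ii)] push-forward under forgetful maps and gluing maps;
\item[(iii)] pull-back under $\xi$.
\end{itemize}
In this context a variety stands for the collection of all its Gromov--Witten
classes.
\end{definition}

Generation is transitive. Gluing several curves along markings and then
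stabilizing is a composite of (i) and (ii): a rational factor with one or two
markings contributes its degree, and forgets or renames a marking.

\begin{lemma}\label{primary}
Every smooth projective variety $Y$ is generated by its primary classes.
\end{lemma}

\begin{proof}
Let $\sum_j\delta_j\otimes\delta^j$ be the diagonal of $Y$, and let $\Theta$ be
a product of insertions. For $2g-2+n>0$, the comparison of the cotangent lines
of a curve and of its stabilization \cite[\S1]{KM} gives
\begin{equation}\label{km}
[\tau_{k+1}(\alpha)\Theta]_{g,\beta}
=\psi_1\cdot[\tau_k(\alpha)\Theta]_{g,\beta}
+\sum_{\beta'\neq0}\sum_j
\langle\tau_k(\alpha)\tau_0(\delta_j)\rangle_{0,\beta'}\,
[\tau_0(\delta^j)\Theta]_{g,\beta-\beta'} .
\end{equation}
Every factor on the right has smaller $\sum k_i$. If $2g-2+n\leq0$, we may
assume $\beta\neq0$. The divisor equation for an ample class then lets us add a
marking, up to terms with smaller $\sum k_i$, and we repeat this until
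$2g-2+n>0$. The lemma follows by induction on $\sum k_i$.
\end{proof}

\subsection{From classes to invariants}

\begin{lemma}\label{numbers}
Suppose that $Y$ is generated by $Y_1,\dots,Y_s$. Then the invariants of $Y$ can
be effectively reconstructed from the invariants of the $Y_i$. If the classes of
the $Y_i$ are tautological, so are those of $Y$.
\end{lemma}

\begin{proof}
The operations (i)--(iii) preserve the span of the strata classes, which gives
the second claim. For the first, call a class \emph{accessible} if its pairing
with every strata class can be computed from the invariants of the $Y_i$. By the
projection formula and the rules for strata classes, (i)--(iii) preserve
accessibility. By Lemma \ref{primary}, it remains to show that the primary
classes of $Y_i$ are accessible.

The splitting axioms reduce the pairing with a strata class to pairings of
primary classes with monomials in $\psi$ and $\kappa$. Such a monomial is a
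linear combination of forgetful push-forwards of monomials in $\psi$, and the
forgetful pull-back of a primary class is the primary class with an extra
insertion $1$. So only monomials in $\psi$ need be considered. Solving
\eqref{km} for its middle term removes the factors $\psi_i$ one at a time and
leaves a polynomial in the invariants of $Y_i$.
\end{proof}

\subsection{Ruled varieties}
Let $N$ be a line bundle on a smooth projective variety $D$. The bundle
$\bP=\PP(N\oplus\cO_D)$ has disjoint sections $D_-$ and $D_+$, with normal
bundles $N^\vee$ and $N$. For a smooth divisor $Z\subset D$, possibly empty, let
$\widetilde\bP$ be the blow-up of $\bP$ along $Z\subset D_+$. The next lemma is
the usual localization argument for absolute stable maps, as in
\cite[\S1.1.2]{MP}.

\begin{lemma}\label{ruled}
The variety $\widetilde\bP$ is generated by $D$ and $Z$. In particular, $\bP$ is
generated by $D$. The genus zero classes of $\bP$ in multiples of the fibre
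class are computable from classical data.
\end{lemma}

\begin{proof}
The fibrewise $\CC^*$-action lifts to $\widetilde\bP$. The fixed locus consists
of the two sections and of the nodes of the reducible fibres, which form a copy
of $Z$. The normal bundles are sums of line bundles of weights $\pm1$. We lift
the insertions equivariantly and apply virtual localization \cite{GP1}.

Call an \emph{edge} either a cover of an orbit closure by $\PP^1$, totally
ramified at both ends, or the union of two such covers, of equal degree, of the
two components of a reducible fibre. Cutting a fixed stable map at the nodes
whose smoothing has non-zero weight leaves edges and stable maps to the fixed
locus. So the fixed stable maps form finite quotients of fibre products, over
copies of $D$ and $Z$, of spaces of edges and spaces of stable maps to $D$ or
$Z$. By the normalization sequence, the contribution of such a fibre product is
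obtained by inserting the diagonals of $D$ and $Z$ into a product of factors of
three kinds.

(a) Each end of an edge contributes an explicit series in cotangent classes and
Chern classes of the normal bundles.

(b) Each space of edges contributes its virtual class, divided by the Euler
class of its virtual normal bundle and multiplied by cotangent classes from (a).
We need only the push-forward to $D$ or $Z$, and this is classical. Indeed, $N$
and $Z$ define a smooth morphism $D\to[\Aff^1/(\CC^*)^2]$, along which
$\widetilde\bP$ is pulled back from the toric surface
$\mathrm{Bl}_{\mathrm{pt}}(\Aff^1\times\PP^1)\to\Aff^1$. Edges are rational and
lie in fibres, so their moduli and virtual classes are pulled back as well. On
the toric surface each space of edges has one torus-fixed point. The weights
there give the push-forward as an explicit series in $c_1(N)$ and $[Z]$.

(c) Each space of stable maps to $D$ or $Z$ contributes inverse equivariant
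Euler classes of complexes $R\pi_*f^*L$. Here $\pi$ and $f$ are the universal
curve and map, and $L$ is a summand of the normal bundle. These classes are
polynomials in the $\mathrm{ch}_k(R\pi_*f^*L)$. The Grothendieck--Riemann--Roch
formula \cite{FP1,CG} writes $\mathrm{ch}_k\cap[\oM]^{\vir}$ as a sum of
descendant insertions and of their forgetful and gluing push-forwards. The
complex $R\pi_*f^*L$ pulls back to itself under a forgetful map. Under a gluing
map it pulls back to the complex of the normalization minus $\ev^*L$. Hence the
factors $\mathrm{ch}_k$ can be removed one at a time.

Pushing forward to $\oM_{g,n}$ glues the pieces and contracts the edges. The
constant term in the equivariant parameter is therefore generated by $D$ and
$Z$. For genus zero fibre classes of $\bP$, only constant rational maps occur in
(c), which gives the last claim.
\end{proof}

\section{Degeneration formula for absolute classes}\label{sec:deg}

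We define an algebra in which Li's degeneration formula is a product, show that
two of its elements are invertible, and deduce Theorem \ref{C}.

Consider a flat projective morphism from a smooth variety to a smooth curve.
Assume that the fibre over a point $0$ is the reduced transverse union of two
smooth varieties $Y_1$ and $Y_2$ along a smooth divisor $D$, not necessarily
connected. Let $W$ be the preimage of a small disc around $0$, and let $W_t$ be
a smooth fibre of $W$. Put $N=N_{D/Y_1}=N_{D/Y_2}^\vee$ and
$\bP=\PP(N\oplus\cO_D)$. We map $\bP$ to $W$ through $D$. Degrees of curves are
taken with respect to a relatively ample line bundle. Fix $n\geq1$.

\subsection{The gluing algebra}
For a partition $\mu$, possibly empty, let $|\mu|$ be its sum, $\ell(\mu)$ its
length, and $\Aut\mu$ the group permuting equal parts.

\begin{definition}
A \emph{type} $\Gamma$ with left partition $\mu$ and right partition $\nu$
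consists of:
\begin{itemize}
\item[(i)] \emph{left} markings indexed by the parts of $\mu$, \emph{right}
markings indexed by the parts of $\nu$, and \emph{interior} markings indexed by
a subset $S\subset\{1,\dots,n\}$;
\item[(ii)] a division of all the markings into non-empty sets $v$, called
\emph{vertices};
\item[(iii)] for each vertex, a genus $g_v\geq0$ and a class
$\beta_v\in H_2(W)$, possibly zero, of an effective curve contained in fibres.
\end{itemize}
We require that
\begin{equation}\label{balance}
|\nu|-|\mu|=Y_2\cdot\textstyle\sum_v\beta_v .
\end{equation}
\end{definition}

The vertices stand for the connected components of a curve. Set
\[
\oM_\Gamma=\prod_v\oM_{g_v,|v|},\qquad
H_\Gamma=H_{\mathrm{even}}
\big(\oM_\Gamma\times D^{\ell(\mu)}\times D^{\ell(\nu)}\times W^S\big).
\]
Let $\cA\subset\prod_\Gamma H_\Gamma$ consist of the families that are invariant
under permutations of equal left parts and of equal right parts. An element of
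$\cA$ can be viewed as a matrix indexed by pairs $(\mu,\nu)$.

Suppose that $\mu$ is both the right partition of $\Gamma$ and the left
partition of $\Gamma'$. For $x\in H_\Gamma$ and $x'\in H_{\Gamma'}$ define
\[
x\,x'=\frac{\prod_i\mu_i}{|\Aut\mu|}\;\mathrm{gl}_*\,\Delta_\mu^!(x\times x').
\]
Here $\Delta_\mu$ is the diagonal of the two middle factors $D^{\ell(\mu)}$. The
map $\mathrm{gl}$ forgets this diagonal, glues the curves along the middle
markings, and stabilizes each connected component. The result is assigned to the
type of the glued curve. The product is zero if the middle partitions differ, if
$S\cap S'\neq\emptyset$, or if a connected component of the glued curve has no
marking.

A given type arises from finitely many pairs $(\Gamma,\Gamma')$: it bounds their
genera and curve classes, and then \eqref{balance} bounds $|\mu|$. So we obtain
a product on $\cA$. It is associative, because both gluing followed by
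stabilization and composition of correspondences are associative.

Let $|\mu|=|\nu|$, and let $h$ be a function from the right markings to the left
markings. Consider the type with vertices $\{j\}\cup h^{-1}(j)$, one for each
left marking $j$, all of genus zero and class zero. Let $[h]\in H_\Gamma$ be the
class of a point of $\oM_\Gamma$ times the graph of
\[
D^{\ell(\mu)}\to D^{\ell(\nu)},\qquad(p_j)_j\mapsto(p_{h(i)})_i .
\]
When $h$ and $h'$ are composable, $[h][h']$ is a positive multiple of
$[h\circ h']$. The unit of $\cA$ is
$\sum_\mu(\prod_i\mu_i)^{-1}\sum_{\sigma\in\Aut\mu}[\sigma]$.

The \emph{size} of a type is $|S|+\sum_v(g_v+\deg\beta_v)$. The size of a glued
type is at least the sum of the two sizes. Hence the elements vanishing on types
of size zero form an ideal $\fm$, and $\sum_kx^k$ is finite on each type when
$x\in\fm$. So an element of $\cA$ is invertible as soon as it is invertible
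modulo $\fm$. By \eqref{balance},
\[
\cA/\fm=\prod_{d\geq0}\cA_d,
\]
where $\cA_d$ involves the types of size zero with $|\mu|=|\nu|=d$. There are
finitely many of these, so \emph{each algebra $\cA_d$ is finite dimensional}.

\subsection{Li's degeneration formula}
We consider stable maps with possibly disconnected or empty domain, such that
every connected component carries a marking and has non-zero class in the
target. Along a copy $\iota\colon D\hookrightarrow Y$ of $D$ in a target $Y$, a
partition $\mu$ can be imposed in two ways. In both, the total curve class is
required to have intersection number $|\mu|$ with $D$.
\begin{itemize}
\item A \emph{relative} condition uses relative stable maps to $(Y,D)$, with
markings of contact orders $\mu_i$.
\item A \emph{descendant} condition uses $\ell(\mu)$ ordinary markings. We cap
the virtual class with $\prod_i\psi_i^{\mu_i-1}$ and take its Gysin pull-back
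along $D^{\ell(\mu)}\hookrightarrow Y^{\ell(\mu)}$. Pairing with classes
$\delta_i\in H^*(D)$ then gives the insertions
$\prod_i\tau_{\mu_i-1}(\iota_*\delta_i)$.
\end{itemize}
In both cases the markings evaluate to $D$. Interior markings are ordinary
markings, evaluated in $W$. Pushing forward the virtual classes, and summing
over curve classes with the same images in $H_2(W)$, defines the following
elements of $\cA$.
\[
\begin{array}{c|c|c|c}
&\text{target}&\text{left condition}&\text{right condition}\\\hline
\sW&W_t&\text{none}&\text{none}\\
\sY_1&Y_1&\text{none}&\text{descendant along }D\\
\sY_2&Y_2&\text{descendant along }D&\text{none}\\
\sP&\bP&\text{descendant along }D_-&\text{descendant along }D_+\\\hline
\sR_1&Y_1&\text{none}&\text{relative along }D\\
\sR_2&Y_2&\text{relative along }D&\text{none}\\
\sC_+&\bP&\text{relative along }D_-&\text{descendant along }D_+\\
\sC_-&\bP&\text{descendant along }D_-&\text{relative along }D_+
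\end{array}
\]
``None'' means that only the empty partition occurs. Condition \eqref{balance}
holds because $\cO_W(Y_2)$ pulls back to $\cO(D)$ on $Y_1$, to $\cO(-D)$ on
$Y_2$, and to $\cO(D_+-D_-)$ on $\bP$. The sums are finite, since a type fixes
the total degree with respect to an ample class of the target.

Li's degeneration formula \cite{Li} (see also \cite{AF}) states that the virtual
class of a smooth fibre specializes to a sum over splittings of the curve. Each
term is the glued diagonal pull-back of two relative virtual classes. With
labelled contact orders $\mu$, its weight is $\prod_i\mu_i/|\Aut\mu|$. This is
the product of $\cA$, so
\begin{equation}\label{four}
\sW=\sR_1\sR_2,\qquad\sY_1=\sR_1\sC_+,\qquad
\sY_2=\sC_-\sR_2,\qquad\sP=\sC_-\sC_+ .
\end{equation}
The first identity comes from $W$. The others come from the degenerations to the
normal cone of $D\subset Y_1$, of $D\subset Y_2$ and of $D_+\subset\bP$, whose
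total spaces map to $W$. In each of them the descendant condition along the
centre extends along the strict transform of $D\times\Aff^1$, which meets the
special fibre in the free section of the new component. Our convention on
connected components is compatible with splitting, because a component on one
side either has a relative marking or is a whole component of the glued curve.

\subsection{Invertibility of the caps}

\begin{proposition}\label{cap}
The elements $\sC_+$ and $\sC_-$ are invertible in $\cA$.
\end{proposition}

\begin{proof}
It is enough to work in $\cA_d$. Exchanging left and right, and $N$ and
$N^\vee$, reduces the case of $\sC_-$ to that of $\sC_+$.

\emph{Step 1: the leading term.} Let $e=\dim_\CC D$. For a type with $u$
vertices, give the K\"unneth summand
$H_p(\oM_\Gamma)\otimes H_q(D^{\ell(\mu)+\ell(\nu)})$ the weight
\[
\big(\ell(\mu)-u\big)+p+\big(2e\,\ell(\mu)-q\big).
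\]
A gluing along $\ell$ markings that survives in $\cA_d$ creates no genus, so it
lowers the total number of vertices by $\ell$. It preserves the total $p$ and
lowers the total $q$ by $2e\ell$. Thus the weight is a grading of $\cA_d$.

The image of $\sC_+$ in $\cA_d$ counts unions of rational curves covering fibres
of $\bP$. Each connected component meets $D_-$, so $u\leq\ell(\mu)$. All
markings of a component have the same image in $D$, so the class comes from
$\oM_\Gamma\times D^u$ and $q\leq2eu$. Therefore the three summands of the
weight are non-negative on $\sC_+$. Since $\cA_d$ is finite dimensional, a sum
of terms of positive weight is nilpotent. So it suffices to invert the weight
zero part $c$ of $\sC_+$.

In weight zero each vertex has exactly one left marking, $p=0$ and $q=2eu$.
The coefficients are found by fixing the images of the left markings in $D$. In
genus zero the directions along $D$ are unobstructed, so this leaves the virtual
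class of maps to the fibres. Hence
\[
c=\sum_hc_h[h],\qquad
c_h=\prod_j\Big\langle\mu_j\,\Big|\prod_{h(i)=j}\tau_{\nu_i-1}(\omega)\Big\rangle .
\]
Here $\omega$ is the point class of $\PP^1$, and $\langle a\,|\cdots\rangle$ is
a connected genus zero invariant of degree $a$, totally ramified over one
relative point. For dimension reasons $c_h=0$ unless
\begin{equation}\label{adm}
\mu_j-1=\sum_{h(i)=j}(\nu_i-1)\qquad\text{for every }j .
\end{equation}
The leading term of the Gromov--Witten/Hurwitz correspondence \cite[\S1]{OP} is
$\langle a\,|\,\tau_{a-1}(\omega)\rangle=1/a!$. With the divisor equation it
gives
\begin{equation}\label{positive}
\langle1\,|\;\rangle=1,\qquad
\langle a\,|\,\tau_{a-1}(\omega)\,\tau_0(\omega)^b\rangle=a^b/a!\,.
\end{equation}

\emph{Step 2: the leading term is invertible.} Functions satisfying \eqref{adm}
are closed under composition. Their invariant linear combinations form a finite
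dimensional subalgebra containing $1$ and $c$. It suffices to show that
$cx\neq0$ for every non-zero $x=\sum_kx_k[k]$ in this subalgebra.

Choose $k$ with $x_k\neq0$ whose image has as many elements as possible. The
coefficient of $[k]$ in $cx$ is a sum, with positive weights, of the products
$c_hx_{k'}$ with $h\circ k'=k$. Consider a term with $x_{k'}\neq0$. By
maximality $h$ is injective on the image of $k'$. This has two consequences.

First, $k'$ and $k$ have the same non-empty fibres. By \eqref{adm}, these fibres
determine the left parts in the image, and all other left parts equal $1$. Since
the left parts sum to $d$, the functions $k'$ and $k$ differ by a permutation of
equal left parts. Hence $x_{k'}=x_k$.

Second, every middle part greater than $1$ lies in the image of $k'$, so each
fibre of $h$ contains at most one such part. By \eqref{adm}, every factor of
$c_h$ is then of the form \eqref{positive}, and $c_h>0$.

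The pair $(h,k')=(\mathrm{id},k)$ occurs. So the coefficient of $[k]$ in $cx$ is
a positive multiple of $x_k$.
\end{proof}

\subsection{The formula}

\begin{theorem}[\textbf{Theorem \ref{C}}]\label{mv}
The element $\sP$ is invertible, and $\sW=\sY_1\sP^{-1}\sY_2$. Moreover, for all
$n\geq0$, $\alpha\in H^*(W)^{\otimes n}$ and $\gamma\in H_2(W)$, the sum of
primary classes of $W_t$
\begin{equation}\label{sum}
\sum_{\beta\mapsto\gamma}\Omega_{g,n,\beta}(\alpha|_{W_t})
\end{equation}
is generated by $Y_1$, $Y_2$ and $D$. If $H^*(W)\to H^*(W_t)$ is surjective,
then $W_t$ is generated by $Y_1$, $Y_2$ and $D$.
\end{theorem}

\begin{proof}
By \eqref{four} and Proposition \ref{cap}, $\sP$ is invertible and
\[
\sY_1\sP^{-1}\sY_2=\sR_1\sC_+\,(\sC_-\sC_+)^{-1}\,\sC_-\sR_2=\sR_1\sR_2=\sW .
\]

If $\gamma=0$, only constant maps contribute to \eqref{sum}. Their virtual class
is the Euler class of $\mathbb E^\vee\boxtimes T_{W_t}$, where $\mathbb E$ is
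the Hodge bundle, so \eqref{sum} is an explicit combination of strata classes
\cite{Mu}. If $\gamma\neq0$, the divisor equation lets us assume $n\geq1$. Then
\eqref{sum} is a one-vertex component of $\sW$, paired with $\alpha$.

By Lemma \ref{ruled}, the image of $\sP$ in each $\cA_d$ is computable from
classical data. The homology of $\oM_{0,k}$ has an explicit presentation by
strata classes \cite{Ke}, so linear algebra gives the inverse of this image in
terms of strata classes. These inverses form an element $\sU\in\cA$ supported on
types of size zero, with $1-\sU\sP\in\fm$. Thus
\[
\sW=\sum_{k\geq0}\sY_1\,(1-\sU\sP)^k\,\sU\,\sY_2 ,
\]
and each component on the right is a finite sum. The K\"unneth components of
$\sY_1$, $\sY_2$ and $\sP$ are sums of exterior products of absolute
Gromov--Witten classes of $Y_1$, $Y_2$ and $\bP$. After the diagonals of $D$ are
expanded, multiplication in $\cA$ uses only operations (i) and (ii). Since $\bP$
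is generated by $D$, the claim on \eqref{sum} follows.

If $H^*(W)\to H^*(W_t)$ is surjective, then $H_2(W_t)\to H_2(W)$ is injective.
Every primary class of $W_t$ is then of the form \eqref{sum}, and Lemma
\ref{primary} applies.
\end{proof}

\section{Gromov--Witten theory of complete intersections}

We now remove the primitive insertions and prove Theorems \ref{A} and \ref{B}.
For $m=0$ the varieties $X$, $X_1$ and $X_2$ are finite sets and Theorem \ref{A}
is trivial, so let $m\geq1$. By deformation invariance we may take all defining
equations to be general.

\subsection{Monodromy}
Let $X$ be defined by $f_1=\dots=f_r=0$, and let $\eta$ be the hyperplane class.
The Lefschetz theorem gives an orthogonal decomposition
\[
H^*(X)=A\oplus V,
\]
where $A$ is spanned by the powers of $\eta$ and $V$ is the primitive part of
$H^m(X)$. Let $G$ be the group of isometries of $V\otimes\CC$. It is orthogonal
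for $m$ even and symplectic for $m$ odd, and we let it act trivially on $A$.

By the \emph{monodromy group} we mean that of the family of smooth complete
intersections obtained by varying $f_r$. It is also the monodromy group of a
general Lefschetz pencil in this family, and $V$ is the vanishing cohomology of
that pencil. Deligne's theorem \cite[Th\'eor\`eme 4.4.1]{De} says that \emph{the
monodromy group is finite or Zariski dense in $G$}.

\subsection{Trading primitive insertions for genus}
Let $\Omega_{g,n,d}$ be the sum of the maps $\Omega_{g,n,\beta}$ of $X$ over the
classes with $\eta\cdot\beta=d$.

\begin{proposition}\label{trade}
If the monodromy group is infinite, then $X$ is generated by the classes
$\Omega_{g,n,d}(\eta^{a_1}\otimes\dots\otimes\eta^{a_n})$, for all $g$, $n$, $d$
and $a_i$.
\end{proposition}

\begin{proof}
At most one class $\beta$ contributes to $\Omega_{g,n,d}$. For $m\neq2$ this
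holds because $H_2(X)$ has rank one. For $m=2$, the primitive parts of the
contributing classes form a finite subset of $V$. This subset is stable under
monodromy, and hence under its Zariski closure $G$. An infinite orthogonal group
has no finite orbit other than $\{0\}$, so these primitive parts vanish. By
Lemma \ref{primary}, it therefore suffices to generate $\Omega_{g,n,d}(\alpha)$
for every $\alpha\in H^*(X)^{\otimes n}$.

Since $G$ is reductive, $H^*(X,\CC)^{\otimes n}=I\oplus I'$, where $I$ is the
space of invariants and $I'$ is the sum of the non-trivial irreducible
subrepresentations. Every $G$-invariant linear form vanishes on $I'$. This
applies to the components of $\Omega_{g,n,d}$, by deformation invariance and
Zariski density. It also applies to the Poincar\'e pairing with any element of
$I$, so $I'=I^\perp$ by a dimension count. Hence
\[
\Omega_{g,n,d}(\alpha)=\Omega_{g,n,d}(\bar\alpha),
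\]
where $\bar\alpha$ is the unique element of $I$ with $\alpha-\bar\alpha$
orthogonal to $I$.

The diagonal of $X$ is $\Delta=\Delta_A+\Delta_V$, with $\Delta_A\in A\otimes A$
and $\Delta_V\in V\otimes V$. The first fundamental theorem of invariant theory
\cite[\S11.2.1]{Pr} states that the $G$-invariant tensors on $V$ are spanned by
the permutations of the tensor powers of $\Delta_V$. So $I$ is spanned by the
permutations of the tensors
\[
\eta^{a_1}\otimes\dots\otimes\eta^{a_s}\otimes\Delta^{\otimes k},\qquad s+2k=n .
\]
An expression for $\bar\alpha$ in these tensors is found by solving the
orthogonality conditions, which are linear equations over $\QQ$. Any solution
will do. Finally, $k$ applications of \eqref{loop} give
\[
\Omega_{g,n,d}(\eta^{a_1}\otimes\dots\otimes\eta^{a_s}\otimes\Delta^{\otimes k})
=(\xi^*)^k\,\Omega_{g+k,s,d}(\eta^{a_1}\otimes\dots\otimes\eta^{a_s}).\qedhere
\]
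\end{proof}

\subsection{Reconstruction}\label{sec:main}

\begin{theorem}[\textbf{Theorem \ref{A}}]\label{main}
The variety $X$ is generated by $X_1$, $X_2$, $D$ and $Z$. In particular, its
Gromov--Witten invariants can be effectively reconstructed from theirs.
\end{theorem}

\begin{proof}
We use two degenerations from \cite{MP}. Take general forms $F_1$ and $F_2$ of
degrees $a$ and $b$. Inside $\{f_1=\dots=f_{r-1}=0\}$, put $X_i=\{F_i=0\}$,
$D=X_1\cap X_2$ and $Z=D\cap\{f_r=0\}$. Near $t=0$, the family
\[
tf_r=F_1F_2
\]
is singular only along $Z\times\{0\}$, where it has a transverse threefold node.
Blowing up the ideal $(t,F_2)$ gives a family $W$ as in \S\ref{sec:deg}. Its
smooth fibres are deformations of $X$. Its special fibre is
$X_1\cup_D\widetilde X_2$, with $\widetilde X_2=\mathrm{Bl}_ZX_2$. We claim that
$X$ is generated by $X_1$, $\widetilde X_2$ and $D$.

Suppose that the monodromy group is infinite. The class $\eta$ extends to $W$,
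so $\Omega_{g,n,d}(\eta^{a_1}\otimes\dots\otimes\eta^{a_n})$ is a finite sum of
classes \eqref{sum}. The claim follows from Theorem \ref{mv} and Proposition
\ref{trade}.

Suppose that the monodromy group is finite. We argue as in
\cite[\S5.2]{ABPZ}. The monodromy of a semistable degeneration is unipotent
\cite{La}. Here it also has finite order, so it is trivial. The local invariant
cycle theorem \cite{Cl} states that every class fixed by this monodromy extends
to $W$. So $H^*(W)\to H^*(W_t)$ is surjective, and Theorem \ref{mv} gives the
claim.

It remains to treat $\widetilde X_2$. Blow up $X_2\times\Aff^1$ along
$D\times\{0\}$, and then along the strict transform of $Z\times\Aff^1$. This
degenerates $\widetilde X_2$ to $X_2\cup_D\widetilde\bP$, where $\widetilde\bP$
is formed with $N=N_{D/X_2}$. The cohomology of $\widetilde X_2$ is spanned by
pull-backs from $X_2$ and by push-forwards, from the exceptional divisor, of
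pull-backs from $Z$. Classes of both kinds extend over the family. By Theorem
\ref{mv} and Lemma \ref{ruled}, $\widetilde X_2$ is generated by $X_2$, $D$ and
$Z$.

This proves the first assertion. The second follows from Lemma \ref{numbers}.
\end{proof}

\subsection{The algorithm and tautological classes}

\begin{proof}[Proof of Theorem \ref{B}]
Order complete intersections lexicographically by $\big(m,\sum_i(d_i-1)\big)$.
If $m=0$, or if every $d_i$ equals $1$, then $X$ is a finite set or a projective
space. Its classes are explicit combinations of strata classes, by localization
\cite{GP1} and Mumford's formula \cite{Mu}. Otherwise we reorder the equations
so that $d_r\geq2$ and apply Theorem \ref{main}. Each of $X_1$, $X_2$, $D$ and
$Z$ is empty or precedes $X$. By induction, every Gromov--Witten class of $X$ is
a computable combination of strata classes. The degrees of strata classes are
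given by the Witten--Kontsevich theorem \cite{Ko}.
\end{proof}

\end{document}
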